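\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{\large\bf THREE REFLECTIONS, FIBONACCI NUMBERS\\[2mm]
AND RATIONAL KNOTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Stoimenow's enumeration, by crossing number, of
the rational knots with any prescribed combination of achirality,
positivity, fiberedness and unknotting number one, including his two
Fibonacci formulas. A knot of $n$ crossings is written as a word of
length $n-1$ in the reflections in the three sides of a Farey triangle.
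Each of the four properties then becomes a symmetry of the word or the
absence of a three-letter pattern. The counts by genus and signature,
and the fibered case of Bleiler's conjecture, follow as applications.
\end{abstract}

\tableofcontents

\section{Introduction}

Few families of knots can be counted exactly by crossing number. The
rational knots are one of them: Ernst and Sumners \cite{ES} derived
their number, and that of the achiral ones, from Schubert's
classification \cite{Sh}. Counts of this kind have more recently been
used to study the statistics of knot invariants, see \cite{CL,SuT}.

Stoimenow \cite{St3} sorted rational knots into 16 classes, according to
whether they are achiral, positive, fibered, and of unknotting number
one. His main result, which we reprove here, describes each class and
counts it by an explicit rational generating function (theorem
\ref{main} and table \ref{tab}). Two cases stand out. With $F_0=F_1=1$
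the first Fibonacci numbers, there are $F_{n/2-2}$ fibered achiral
rational knots of even crossing number $n\ge4$, and
\[
2F_{\fl{n/2}-3}
\]
fibered rational knots of unknotting number one with $n\ge 6$ crossings.

The difficulty lies with unknotting number one. The topological input,
in \cite{St3} as here, is an arithmetic criterion of Kanenobu and
Murakami \cite{KM}. It lists the fractions of these knots, but not their
crossing numbers, their other properties, or how often a knot is listed.
To find these, \cite{St3} carries out two classifications. Continued
fractions with positive entries fall into six types, by means of a
theorem on unknotting alternating diagrams \cite{St2}, and this gives the
achiral knots. Continued fractions with even entries fall into two
types, which are counted using a conversion between the two kinds of
expansion. The second Fibonacci formula rests on the fibered case of a
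conjecture of Bleiler \cite{Bl}, first proved in \cite{St1}. (That note
was not available to us. We compare with the later and more general
proof in \cite{St3}.)

We work instead with words in three involutions $a,b,c$. The crossing
number is the length of the word plus one. The fractions of Kanenobu and
Murakami come from the conjugates of two-letter words, so that one
pattern replaces both classifications. One periodicity argument then
finds both the achiral knots and the knots listed twice. The two
Fibonacci formulas are direct counts of words. No result of
\cite{St1,St2,St3} is used, and Bleiler's conjecture is not needed.

Several ingredients have earlier sources. Continued fractions are read
off the Farey tessellation in \cite{Se}, and Farey paths are applied to
rational knots in \cite{HT}. Reflections in Farey edges are used for
rational knots by Ohtsuki, Riley and Sakuma \cite{ORS}. Encodings by
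two-letter words appear in \cite{CL,KW}. Our pattern is the counterpart
of the Conway form $C(a,a_1,\dots,a_k,\pm2,-a_k,\dots,-a_1)$ of
\cite{KM}; see also \cite{DS,To}. The steps of \S\ref{Sf} are a variant
of the compositions in \cite{St3} and of the expanded even vectors of
\cite{GHS}, and counting up to reversal is done as in \cite{ES,St3}.
That two reflection symmetries force a period is a familiar principle
for palindromes. What we add is the use of the three-letter form for
these problems, mainly in theorem \ref{u1} and lemma \ref{both}.

The words are introduced in \S\ref{Sw}. Sections \ref{Su}--\ref{Sp}
treat unknotting number one, fiberedness and positivity, and complete
the proof. Two by-products are given in \S\ref{Sa}. We do not discuss
links, or the applications in \cite{St3} to averages and lens spaces.

\subsection{Preliminaries and notations}

Knots are counted up to mirroring, and the unknot is not counted.
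Accordingly a knot is \emph{positive} if it has a diagram whose crossings
all have the same sign. The generating function of a class of knots is
$\sum c_nx^n$, where $c_n$ is the number of its members of crossing
number $n$. Recall that $F_m$ is the number of compositions of $m$ into
parts $1$ and $2$.

For a reduced fraction $q/p$ with $p>0$ odd, let $K(q/p)$ be the
rational knot with Schubert notation $S(p,q)$. Put
$[d_1,\dots,d_m]=1/(d_1+[d_2,\dots,d_m])$, the empty bracket being $0$.
We use the following published facts. The first five are also the
knot-theoretic input of \cite{St3}.

\begin{itemize}
\item[(A)] \cite{Sh} $K(q/p)=K(q'/p')$ iff $p=p'$ and
$q'\equiv\pm q^{\pm1}\pmod p$. The knot is trivial iff $p=1$, and achiral
iff $q^2\equiv-1\pmod p$.

\item[(B)] \cite{Ka,Mu3,Th} A non-trivial knot $K([d_1,\dots,d_m])$ with
all $d_j>0$ has crossing number $\sum d_j$.

\item[(C)] \cite{KM} A non-trivial rational knot has unknotting number
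one iff it is $K\bigl(2\nu^2/(2\mu\nu\pm1)\bigr)$ for some coprime
integers $\mu,\nu$. (Usually one asks $\mu,\nu>0$. Other values add only
mirror images and the unknot.)

\item[(D)] \cite[chapter 12]{BZ}, \cite{Mu1} For non-zero integers $k_j$,
the knot $K([2k_1,\dots,2k_{2g}])$ has genus $g$, and its Alexander
polynomial has leading coefficient $\pm\prod k_j$. It is fibered iff all
$|k_j|=1$. Put $\epsilon_j=(-1)^{j-1}\operatorname{sgn}k_j$. Up to
mirroring, the $j$-th twist of the corresponding \emph{even diagram} has
$2|k_j|$ crossings of sign $\epsilon_j$, and the symmetrized Seifert
matrix is tridiagonal, with entries $2\epsilon_j|k_j|$ on the diagonal
and $\pm1$ beside it. (Its pivots have absolute value $>1$ and signs
$\epsilon_j$, so the signature is $\sigma=\pm\sum\epsilon_j$.)

\item[(E)] A reduced alternating diagram of a positive knot is positive
\cite{N}, and a knot with such a diagram has $|\sigma|=2g$ \cite{Mu2}.

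\item[(F)] \cite{Ha,Se} The Farey tessellation of the hyperbolic plane is
obtained from the ideal triangle $T=(\infty,0,1)$ by repeated reflection
in sides. Its vertex set is $\mathbb Q\cup\{\infty\}$, and its dual graph
is a tree. If all $d_j>0$, the geodesic from $\infty$ to
$[d_1,\dots,d_m]\in(0,1)$ runs through $\sum d_j$ triangles, in
consecutive fans of sizes $d_1,\dots,d_m$.
\end{itemize}

\subsection{Rational knots as words}\label{Sw}

The reflections in the sides of $T$ opposite to $\infty$, $0$ and $1$ act
on the vertices by
\[
a(z)=\frac{z}{2z-1}\,,\qquad b(z)=2-z\,,\qquad c(z)=-z\,.
\]
Their matrices have determinant $-1$ and are the identity modulo $2$. Let
$W$ be the group they generate.

A \emph{word} is always a word in $a,b,c$ with no two equal adjacent
letters. A word $w=w_1w_2\cdots$ describes the path
$T,\,w_1T,\,w_1w_2T,\dots,wT$ in the dual tree, and every path from $T$
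without backtracking arises exactly once. So we can identify words with
elements of $W$. We write $|w|$ for the length of $w$, and
$\bar w=w^{-1}$ for its reverse. Let $w^*$ be $\bar w$ with $a$ and $b$
interchanged. The denominator of $w(0)$ is odd, and we set
\[
K(w)=K(w(0))\,.
\]
A \emph{knot word} is a word beginning with $a$ and ending with $b$. For
example, $ab(0)=2/3$ gives the trefoil and $acb(0)=2/5$ the figure eight
knot.

\begin{lemma}\label{dict}
The non-trivial rational knots are the $K(w)$ for knot words $w$. For
knot words $w,w'$,
\begin{itemize}
\item[i)] $K(w)$ has crossing number $|w|+1$;
\item[ii)] $K(w')=K(w)$ iff $w'=w$ or $w'=w^*$;
\item[iii)] $K(w)$ is achiral iff $w=w^*$ and $|w|$ is odd.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic from $\infty$ to a rational $z\in(0,1)$ follows a path of
triangles that leaves $T$ through the side $(0,1)$. Conversely such a
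path determines $z$, as the vertex of its last triangle opposite to the
side of entry. So these $z$ correspond to the words $w$ beginning with
$a$, and $z$ is $w(\infty)$, $w(0)$ or $w(1)$ according as $w$ ends with
$a$, $b$ or $c$. Reducing modulo $2$, we see that $w\mapsto w(0)$ is a
bijection from knot words to fractions $q/p\in(0,1)$ with $q$ even and
$p$ odd. By (A) these give exactly the non-trivial rational knots. The
path has $|w|+1$ triangles, so (B) and (F) give i).

Conjugation by $z\mapsto1/z$ interchanges $a$ and $b$ and fixes $c$.
Hence if $w$ has matrix
$\left(\begin{smallmatrix}e&q\\f&p\end{smallmatrix}\right)$ with $p>0$,
then $w^*$ has matrix
$\left(\begin{smallmatrix}e&-f\\-q&p\end{smallmatrix}\right)$. Taking the
determinant, we get $w^*(0)=q^*/p$ with
\[
qq^*\equiv(-1)^{|w|}\pmod p\,.
\]
Two even numbers in $(0,p)$ which are congruent up to sign modulo $p$ are
equal. Thus ii) and iii) are restatements of (A).
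\end{proof}

Since $a$ and $c$ fix $0$, and $K(z)=K(-z)=K(2-z)$, the knot of an
arbitrary word does not change if we delete $a$ or $c$ at its end, or $b$
or $c$ at its beginning. We call this \emph{trimming}. It leads to a knot
word or to the empty word, and commutes with $*$. So $K(w^*)=K(w)$ for
all words.

\section{Knots of unknotting number one}\label{Su}

A \emph{near-palindrome} is a word $u\,st\,\bar u$, where $s\ne t$ are
letters. If $u$ is not empty, then $s$ and $t$ are the two letters other
than the last letter of $u$, in either order.

The \emph{head} of a knot word is the part $P=aca\cdots$ before its first
$b$. A knot word with head $P$ is a \emph{twist word} if it is $Pb$.
(These give the twist knots.) It is \emph{special} if it is
\[
P\,u\,st\,\bar u\,,
\]
in which case $u$ is non-empty and begins with $b$.

\begin{theorem}\label{u1}
A rational knot has unknotting number one iff it is given by a twist word
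or a special word.
\end{theorem}

\begin{proof}
To a vertex $\nu/\mu$, written as a primitive column vector
$\xi=(\nu,\mu)$, attach the two maps
$\eta\mapsto\eta\pm2\det(\xi,\eta)\,\xi$. They send the vertex $0=0/1$ to
$2\nu^2/(2\mu\nu\pm1)$. At the vertices $\infty$, $0$, $1$ they are
$(bc)^{\pm1}$, $(ac)^{\pm1}$, $(ab)^{\pm1}$. Every vertex is a
$W$-translate of one of these three, so our maps are exactly the
conjugates in $W$ of the two-letter words $st$. Conjugating $st$ by $s$
or $t$ gives $ts$, so these conjugates are exactly the near-palindromes.
Thus (C) says that the knots in question are the non-trivial knots
$K(u\,st\,\bar u)$.

Take such a knot. After deleting a $c$ from both ends and applying $*$,
if necessary, $u$ is empty or begins with $a$. If $u$ contains no $b$,
then $u\,st\,\bar u$ contains at most one, and trims to a twist word.
Otherwise $u=Pv$, where $P=aca\cdots$ and $v$ begins with $b$, and we
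trim to the special word $Pv\,st\,\bar v$.

Conversely, a special word with head $P$ is a trimmed near-palindrome, as
one sees by appending $\bar P$. A twist word $Pb$, with $P=us$, is
obtained by trimming $u\,sb\,\bar u$.
\end{proof}

A knot has two words, $w$ and $w^*$, so we must know when both are
special.

\begin{lemma}\label{both}
Let $w$ and $w^*$ be special, with heads of lengths $i$ and $i'$, and let
$n=|w|+1$. Then $w$ is determined by $(i,i',n)$. In particular, $w=w^*$
iff $i=i'$. The triples which occur are exactly these:
\[
\begin{array}{c|c|c|c|c}
(i,i')&(1,1)&(2,2)&(1,3),\ (3,1)&(3,3)\\\hline
n&6,8,10,\dots&7,11,15,\dots&8,12,16,\dots&10,16,22,\dots
\end{array}
\]
\end{lemma}

\begin{proof}
Let $P=aca\cdots$ and $Q=bcb\cdots$ have lengths $i$ and $i'$. The
hypothesis is that
\begin{equation}\label{two}
w=P\,u\,st\,\bar u\,,\qquad \bar w=Q\,v\,s't'\,\bar v\,,
\end{equation}
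where $u$ begins with $b$ and $v$ with $a$. It requires that
\begin{equation}\label{par}
n-i\text{ and }n-i'\text{ are odd and at least }5\,.
\end{equation}
Put $L=Pu$ and $R=Qv$. Their lengths are $\ell=(n+i-3)/2$ and
$(n+i'-3)/2$. Both $u$ and $R$ are prefixes of $\bar w$, and $u$ is the
shorter one. So $L$ is a prefix of $PR$, and in the same way $R$ is a
prefix of $QL$. Iterating, $L$ is a prefix of $PQPQ\cdots$ and $R$ is a
prefix of $QPQP\cdots$.

Conversely, assume \eqref{par}, and define $L=Pu$ and $R=Qv$ as the
prefixes of these periodic words with the above lengths. Then $u$ is a
prefix of $R$ and $v$ is a prefix of $L$. Hence any word of length $n-1$
that begins with $L$ and ends with $\bar R$ satisfies \eqref{two}.

It remains to find these words. Write $PQPQ\cdots=\pi_1\pi_2\cdots$ and
$i+i'=2h$, and note that $n=2\ell+3-i$. The two conditions on $w$ read
\[
w_m=\pi_m\quad(m\le\ell)\,,\qquad
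w_m=\pi_{2\ell+3-m}\quad(m\ge\ell+3-h)\,.
\]

If $h=1$, then $PQ=ab$. The only free letter is $w_{\ell+1}$. It stands
between an $a$ and a $b$, so it is $c$.

If $h=2$, each letter is prescribed once, and we need only
$w_\ell\ne w_{\ell+1}$, that is, $\pi_\ell\ne\pi_{\ell+2}$. This means
that $\ell$ is odd for $PQ=a\,bcb$ and $ac\,bc$, and even for
$PQ=aca\,b$.

If $h\ge3$, the conditions overlap in $h-2$ consecutive positions, and
each of these equates two letters of $\pi$ at odd distance. Such letters
must be $c$, since the positions of the $a$'s in $\pi$ all have the same
parity, and so do those of the $b$'s. As $cc$ does not occur, $h=3$, and
the only condition is $\pi_\ell=\pi_{\ell+3}=c$. Of the periods
$a\,bcbcb$, $ac\,bcbc$, $aca\,bcb$, $acac\,bc$, $acaca\,b$, only the third
allows this, and it does so iff $\ell\equiv2\pmod 3$.

In every case $w$ is unique, and \eqref{par} gives the listed values of
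$n$.
\end{proof}

\begin{corollary}\label{cu}
The rational knots of unknotting number one have generating function
\[
\frac{x^3}{1-x}+\frac{2x^6}{(1-x)(1-2x^2)}-\frac{x^8}{1-x^4}\,.
\]
\end{corollary}

\begin{proof}
There is one twist word for each $n\ge3$. Its knot has no special word,
since a special word contains each of $a$ and $b$ at least twice. For
$i,j\ge1$ there are $2^j$ special words with $|P|=i$ and $|u|=j$, and
they have $n=i+2j+3$. This gives the second term. By lemma \ref{both},
one knot has been counted twice for each of $n=8,12,16,\dots$, and none
otherwise.
\end{proof}

\begin{corollary}\label{cau}
The number of achiral rational knots of unknotting number one is $2$ for
$n=10,16,22,\dots$, it is $1$ for the other even $n\ge4$, and $0$ for odd
$n$.
\end{corollary}

\begin{proof}
We need $w=w^*$ and $n$ even. The only such twist word is $acb$. The
special ones form the series $(1,1)$ and $(3,3)$ of lemma \ref{both}.
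\end{proof}

\begin{remark}
A new fan in (F) begins at the $m$-th edge crossed iff
$w_{m-1}\ne w_{m+1}$. So these positions $m$ are the partial sums of the
positive Conway notation. For the two series this gives
$(\ell\,1\,1\,\ell)$ and $(3\,(1\,2)^k\,1^4\,(2\,1)^k\,3)$, the forms in
which they appear in \cite{St3}.
\end{remark}

\section{Fibered knots}\label{Sf}

Read a knot word by moving from each letter other than $c$ to the next
such letter. There are three kinds of \emph{step}:
\begin{center}
\begin{tabular}{lll}
\emph{short switch}& $ab$, $ba$& of length $1$,\\
\emph{long switch}& $acb$, $bca$& of length $2$,\\
\emph{repeat}& $aca$, $bcb$& of length $2$.
\end{tabular}
\end{center}
A knot word of crossing number $n$ is the same as a sequence of kinds of
step, of total length $n-2$, with an odd number $2g-1$ of switches. The
operation $*$ reverses this sequence. The switches cut the letters other
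than $c$ into $2g$ \emph{blocks}, alternately of $a$'s and of $b$'s.

\begin{lemma}\label{even}
For a knot word, $w(0)=[2k_1,\dots,2k_{2g}]$, where $|k_j|$ is the size
of the $j$-th block, $k_1>0$, and $k_jk_{j+1}>0$ iff the $j$-th switch is
long. In particular, $K(w)$ is fibered iff $w$ has no repeat.
\end{lemma}

\begin{proof}
Define the $k_j$ by these rules. Since $(ac)^{-1}=ca$ and
$(bc)^{-1}=cb$, cancelling pairs $cc$ in
\begin{equation}\label{prod}
(ac)^{k_1}(bc)^{k_2}\cdots(ac)^{k_{2g-1}}(bc)^{k_{2g}}
\end{equation}
leaves $w$ or $wc$. Now $bc$ adds $2$ to $z$, while $ac$ adds $2$ to
$1/z$. Evaluate at $0$ and apply (D).
\end{proof}

\begin{lemma}\label{count}
Allow only some kinds of step. Let $A(x)$ and $B(x)$ be the sums of
$x^{\text{length}}$ over the allowed kinds of switch and of repeat,
respectively. The resulting knots have generating function
\[
\frac{x^2A(x)}2\left(\frac1{(1-B(x))^2-A(x)^2}
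+\frac1{1-A(x^2)-B(x^2)}\right).
\]
The achiral ones have generating function $x^4/(1-A(x^2)-B(x^2))$ if long
switches are allowed, and there are none otherwise.
\end{lemma}

\begin{proof}
The sequences with an odd number of switches are counted by the part of
$1/(1-A-B)$ odd in $A$, which is $A/((1-B)^2-A^2)$. A palindromic one
consists of an arbitrary sequence, a middle switch, and the reversed
sequence. The number of sequences up to reversal is the mean of these two
counts. By lemma \ref{dict} iii), the achiral knots are the palindromes
whose middle switch is long.
\end{proof}

With $A=x+x^2$ and $B=x^2$ we recover the two counts of Ernst and
Sumners. With $A=x+x^2$ and $B=0$ we obtain the following.

\begin{theorem}\label{tf}
The fibered rational knots have generating function
\[
\frac{x^3(1+x)(1-x^2-x^3-x^4)}{(1-x^2-2x^3-x^4)(1-x^2-x^4)}\,.
\]
The achiral ones have generating function $x^4/(1-x^2-x^4)$. Thus there
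are $F_{n/2-2}$ of them for even $n\ge4$, and none for odd $n$.\qed
\end{theorem}

For unknotting number one, look at the middle of a special word
$Pu\,st\,\bar u$. Let $r$ be the last letter of $u$ other than $c$.
\begin{itemize}
\item[(M1)] If $u$ ends with $r$, the middle $r\,st\,r$ consists of a
short and a long switch.
\item[(M2)] If $u$ ends with $c$, the middle is $rc\,ab\,cr$ or
$rc\,ba\,cr$. It contains a repeat and a long switch.
\end{itemize}

\begin{theorem}\label{tfu}
For $n\ge6$ there are $2F_{\fl{n/2}-3}$ fibered rational knots of
unknotting number one and crossing number $n$. For $n<6$ there are only
the trefoil and the figure eight knot.
\end{theorem}

\begin{proof}
The only twist words without a repeat are $ab$ and $acb$. By (M1) and
(M2), a special word $Pu\,st\,\bar u$ has no repeat iff $P$ is $a$ or
$ac$, and $u$ is a sequence of switches starting from the letter $b$. The
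equation $n=|P|+2|u|+3$ then determines $P$, and gives these switches the
total length $|u|-1=\fl{n/2}-3$. So there are $F_{\fl{n/2}-3}$ choices
for $u$ and two for $st$. If $w$ and $w^*$ are both among these words,
their heads have the same length, so $w=w^*$ by lemma \ref{both}. Hence
the knots are distinct.
\end{proof}

\begin{corollary}\label{cfau}
There is exactly one fibered achiral rational knot of unknotting number
one for each even $n\ge4$.
\end{corollary}

\begin{proof}
In corollary \ref{cau}, the word $acb$ and the series $(1,1)$ have no
repeat, while the series $(3,3)$ begins with $aca$.
\end{proof}

\section{Positive knots}\label{Sp}

As in \cite{St3}, positivity is detected by the signature.

\begin{lemma}\label{pos}
For a knot word $w$, the knot $K(w)$ is positive iff $w$ has no long
switch.
\end{lemma}

\begin{proof}
By lemma \ref{even}, the sign $\epsilon_j$ in (D) changes exactly at the
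long switches. If it never changes, the even diagram is positive. If it
does, then $|\sigma|<2g$, and the knot is not positive by (E).
\end{proof}

\begin{theorem}\label{tp}
The positive rational knots have generating function
\[
\frac{x^3-2x^5}{(1-3x^2+x^4)(1-x^2-x^4)}\,.
\]
They have odd crossing number and are chiral. For each odd $n\ge3$,
exactly one of them is fibered and exactly one has unknotting number one.
These two coincide only for $n=3$.
\end{theorem}

\begin{proof}
Apply lemma \ref{count} with $A=x$ and $B=x^2$. The words with only short
switches are the $(ab)^g$, which give the $(2,2g+1)$-torus knots. By (M1)
and (M2) every special word has a long switch. So for unknotting number
one only the twist words $(ac)^kab$, $k\ge0$, remain.
\end{proof}

We have now proved all parts of the main result.

\begin{theorem}[Stoimenow]\label{main}
Let $X$ be a set of properties among \underline{a}chiral,
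\underline{f}ibered, \underline{p}ositive and \underline{u}nknotting
number one. The generating function $G_X$ of the rational knots having
all properties in $X$ is given by table \ref{tab}. The knots having these
properties and none of the others have the rational generating function
$\sum_{Y\supseteq X}(-1)^{|Y\setminus X|}G_Y$.
\end{theorem}

\begin{proof}
The table collects the statements named in its last column. The rest is
inclusion-exclusion.
\end{proof}

\begin{table}[htb]
\centering
\small
\renewcommand{\arraystretch}{2.2}
\begin{tabular}{|c|c|l|}
\hline
$X$&$G_X$&proved in\\\hline\hline
$\varnothing$&
$\dfrac{x^3}{2(1+x)(1-2x)}+\dfrac{x^3(1+x)}{2(1-x^2-2x^4)}$&
lemma \ref{count}\\
a&$x^4/(1-x^2-2x^4)$&lemma \ref{count}\\
u&$\dfrac{x^3}{1-x}+\dfrac{2x^6}{(1-x)(1-2x^2)}-\dfrac{x^8}{1-x^4}$&
corollary \ref{cu}\\
au&$x^4/(1-x^2)+x^{10}/(1-x^6)$&corollary \ref{cau}\\
f&$\dfrac{x^3(1+x)(1-x^2-x^3-x^4)}{(1-x^2-2x^3-x^4)(1-x^2-x^4)}$&
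theorem \ref{tf}\\
fa&$x^4/(1-x^2-x^4)$&theorem \ref{tf}\\
fu&$x^3+x^4+2x^6(1+x)/(1-x^2-x^4)$&theorem \ref{tfu}\\
fau&$x^4/(1-x^2)$&corollary \ref{cfau}\\
p&$\dfrac{x^3-2x^5}{(1-3x^2+x^4)(1-x^2-x^4)}$&theorem \ref{tp}\\
pf, pu&$x^3/(1-x^2)$&theorem \ref{tp}\\
pfu&$x^3$&theorem \ref{tp}\\
pa, paf, pau, pafu&$0$&theorem \ref{tp}\\\hline
\end{tabular}
\caption{The sixteen generating functions.}\label{tab}
\end{table}

\section{Further applications}\label{Sa}

\subsection{Genus and signature}

The enumerations by genus and signature in \cite{St3} take the following
form. The method here is essentially the one used there.

\begin{proposition}
The sum of $x^nz^g$ over all rational knots is
\[
\frac{x^3z}2\left(\frac1{(1+x)((1-x)^2-zx^2)}
+\frac{1+x}{(1+x^2)(1-x^2-zx^2)}\right).
\]
If mirror images are distinguished, the sum of
$x^n\alpha^{g+\sigma/2}\beta^{g-\sigma/2}$ is
\[
\frac x2\left(\frac{H(x,\alpha,\beta)+H(x,-\alpha,-\beta)}2
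+H(x^2,\alpha^2,\beta^2)\right),\qquad
H=\frac{x(\alpha+\beta)-2x^2\alpha\beta/(1+x)}
{(1-x\alpha)(1-x\beta)-x^2}\,.
\]
\end{proposition}

\begin{proof}
For the first formula, give each of the $2g-1$ switches the weight
$z^{1/2}$ in the proof of lemma \ref{count}, and multiply by $z^{1/2}$.

For the second, consider non-empty sequences of blocks with signs. A
block of size $m$ has weight $x^{2m-1}\alpha$ or $x^{2m-1}\beta$,
according to its sign, and each change of sign has weight $x$. Sorted by
the last sign, the total weights satisfy
\[
H_+=\frac{x\alpha}{1-x^2}(1+H_++xH_-)\,,\qquad
H_-=\frac{x\beta}{1-x^2}(1+H_-+xH_+)\,,
\]
whence $H_++H_-=H$. The sequences of even length are the knot words $w$
with a choice of overall sign for the $\epsilon_j$, that is, of a mirror
image. They are counted by the first term in the bracket. The palindromic
ones, for which $w=w^*$ with short middle switch, are counted by the
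second. In total each knot occurs twice: from $w$ and $w^*$ if these
differ, from the two signs if it is achiral, and once in each term
otherwise.
\end{proof}

\subsection{The Bleiler conjecture}

We also recover the fibered case of Bleiler's conjecture, in the stronger
form given in \cite{St3}.

\begin{corollary}
If a rational knot has unknotting number one and the leading coefficient
of its Alexander polynomial is odd, then one crossing change unknots its
even diagram.
\end{corollary}

\begin{proof}
A crossing change in the even diagram removes one factor $(ac)^{\pm1}$ or
$(bc)^{\pm1}$ from \eqref{prod}. In $W$ this amounts to replacing the
corresponding letter $a$ or $b$ of $w$ by $c$. In a twist word replace
the $b$. In case (M1) one of $s,t$ is $c$; replace the other. Either way
the result is a product of $a$'s and $c$'s, so it gives the unknot.

In case (M2) one of $s,t$ is $r$, and the other is a block by itself. The
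two neighboring blocks are mirror copies apart from this extra $r$. So
their sizes differ by one, and $\prod k_j$ is even.
\end{proof}

The shortest words in case (M2) have $u=bc$. One of them,
$a\,bc\,ba\,cb$, gives $K(18/31)=8_{14}$, the counterexample to the
general conjecture found in \cite{KM}.

\end{document}
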